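\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\HD}{\mathbf{H}^D}
\newcommand{\hD}{\mathbf{h}^D}
\newcommand{\SD}{\mathbf{S}^D}
\newcommand{\sD}{\mathbf{s}^D}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\title{Short proofs for dynamic isoperimetry\\ on weighted Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic isoperimetry looks for sets whose boundaries stay small while they are transported. Froyland and Kwok developed this theory for weighted Riemannian manifolds and for dynamics that need not preserve volume. We give short, self-contained proofs of their theorems.

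The dynamic Sobolev quotient of a monotone function of $\psi$ is exactly a weighted mean of the dynamic Cheeger ratios of the level sets of $\psi$. Three choices of the weight give the two halves of the dynamic Federer--Fleming theorem and the dynamic Cheeger inequality. We also prove the spectral theorem behind the Cheeger inequality, and we obtain the zero-diffusion limit by adding the generators of five simple operators. The latter argument gives a rate of convergence and corrects the statement of the limit in two respects.
\end{abstract}

\section{Introduction}

Transport in fluids, the atmosphere and the ocean is organised by regions that exchange little material with their surroundings. Such regions can be described probabilistically, through the singular vectors of a slightly diffusive transfer operator \cite{F13}, or geometrically, as sets whose boundaries remain small under the dynamics. The geometric description was introduced by Froyland \cite{F15} for volume-preserving maps of flat manifolds. Froyland and Kwok \cite{FK} extended it to curved manifolds, nonuniform mass distributions and compressible dynamics. Their central results are a dynamic Federer--Fleming theorem and a dynamic Cheeger inequality, which together read
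\begin{equation}\label{eq:main}
 \sD=\hD\le \inf_t\HD(\{\phi_2=t\})\le 2\sqrt{-\lambda_2}.
\end{equation}
Here $\sD$ and $\hD$ are the dynamic Sobolev and Cheeger constants, $\HD$ is the dynamic Cheeger ratio, and $(\lambda_2,\phi_2)$ is the first nontrivial eigenpair of the dynamic Laplacian $\triangle^D$. The static prototypes are due to Federer and Fleming \cite{FF}, Maz'ya \cite{Ma} and Cheeger \cite{Ch}.

In \cite{FK}, the three nontrivial inequalities in \eqref{eq:main} are treated separately. The bound $\sD\le\hD$ starts from a Lipschitz function of the distance to a hypersurface. This function is mollified in charts, using the theory of Muckenhoupt weights, and the volumes of thin tubes are then analysed. The reverse bound is referred to \cite{F15}, and the Cheeger inequality has its own argument with positive and negative parts.

Part of this has since been simplified. Karrasch and Keller \cite{KK} observed that $\triangle^D$ is the weighted Laplacian of a single metric, the \emph{geometry of mixing}. Karrasch and Schilling \cite[Proposition 4.3 and Corollary 4.4]{KS} bounded the dynamic area by the area in that metric, and deduced $\hD\le2\sqrt{-\lambda_2}$ from the static weighted Cheeger inequality. This is the shortest earlier route that we know. It takes the static inequality as an input, and it does not give $\sD=\hD$, because the comparison of areas goes in only one direction.

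We derive all of \eqref{eq:main} from one formula. If $\psi$ is smooth and $\Phi$ is nondecreasing, then the dynamic Sobolev quotient of $\Phi\circ\psi$ is
\begin{equation}\label{eq:mean}
 \SD(\Phi\circ\psi)=\frac{\int \HD(\{\psi=t\})\,\Phi'(t)V(t)\,dt}{\int\Phi'(t)V(t)\,dt},
\end{equation}
where $V(t)$ is the mass of the smaller side of $\{\psi=t\}$. It remains to choose $\Phi'$:
\begin{itemize}
\item $\Phi'=1$ gives $\hD\le\sD$;
\item $\Phi'$ a narrow bump gives $\sD\le\hD$;
\item $\Phi'(t)=2|t-\sigma|$, with $\sigma$ a median of $\psi=\phi_2$, gives the Cheeger inequality.
\end{itemize}
This proof needs no distance function, mollification, tube estimate or comparison of area elements, and it assumes no static isoperimetric theorem. We also prove the other two theorems of \cite{FK}, on the spectrum and on the zero-diffusion limit. No result of \cite{FK} is used.

The ingredients of \eqref{eq:mean} are classical. For the use of the co-area formula with a median, see \cite{BH,Cha}. Substituting a signed power into an $L^1$ inequality is standard for the $p$-Laplacian \cite{LW,KF}, and is done for the dynamic Dirichlet problem in \cite{DFJK}. Froyland and Rock \cite{FR} use a weighted mean of Cheeger ratios for the square of an eigenfunction on a nodal domain. It was already remarked in \cite{F15} that working with pullback metrics should shorten the proofs. What we add is the use of the exact formula \eqref{eq:mean}, with $\Phi$ left free, for every part of \eqref{eq:main}, and the short derivation of the zero-diffusion limit.

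Section \ref{sec:geo} fixes notation and lists the textbook facts that we use. Section \ref{sec:iso} proves \eqref{eq:mean} and states the Federer--Fleming theorem. Section \ref{sec:lap} concerns the spectrum and the Cheeger inequality, and Section \ref{sec:prob} the zero-diffusion limit. The theorems are proved in the appendices. Theorems \ref{thm:ff}, \ref{thm:spec}, \ref{thm:ch} and \ref{thm:lim} correspond to Theorems 3.3, 4.4, 4.5 and 5.1 of \cite{FK}, respectively.

\section{Background from differential geometry}\label{sec:geo}

Let $(M,m)$ and $(N,n)$ be compact, connected, smooth Riemannian manifolds of dimension $r$, possibly with smooth boundary, and let $T:M\to N$ be a smooth diffeomorphism. Let $\mu=h_\mu\vol_m$ be a probability measure with $h_\mu>0$, and let $\nu=\mu\circ T^{-1}=h_\nu\vol_n$. The density $h_\mu$ is smooth, except in Section \ref{sec:prob}, where $C^3$ suffices. Hypersurfaces in $M$ and $N$ are measured by $\mu_{r-1}=h_\mu\area_m$ and $\nu_{r-1}=h_\nu\area_n$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$.

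\subsection{Pulling back to the initial manifold}

Put
\[
 g_0=m,\qquad g_1=T^*n,\qquad h_0=h_\mu,\qquad h_1=h_\nu\circ T .
\]
The map $T$ is an isometry from $(M,g_1)$ to $(N,n)$ and carries $\mu$ to $\nu$. Hence every quantity on $N$ can be computed on $M$ with the metric $g_1$, and
\begin{equation}\label{eq:mu}
 \mu=h_0\vol_{g_0}=h_1\vol_{g_1}.
\end{equation}
We therefore work with one measure and two metrics. For a covector $\xi$, let $|\xi|_j$ be its $g_j$-length. Define a norm $|\cdot|_D$, and the metric $\bar g$ of \cite{KK}, by
\[
 |\xi|_D=\tfrac12\bigl(|\xi|_0+|\xi|_1\bigr),\qquad
 |\xi|_{\bar g}^2=\tfrac12\bigl(|\xi|_0^2+|\xi|_1^2\bigr).
\]
By the Cauchy--Schwarz inequality, $|\xi|_D\le|\xi|_{\bar g}$.

\subsection{Standard facts}

A compact embedded hypersurface $\Gamma\subset M$ is \emph{neat} if it is transverse to $\partial M$ and $\partial\Gamma=\Gamma\cap\partial M$. Let $g$ be any smooth metric on $M$. The proof of Lemma \ref{lem:key} uses (F1) and (F2), Appendix \ref{app:ff} uses (F1) and (F3), Appendix \ref{app:spec} uses (F4), and Appendix \ref{app:lim} uses (F5).

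\begin{itemize}
\item[(F1)] \emph{Sard's theorem} \cite[Chapters 1 and 3]{Hi}. If $\psi$ is a smooth function on a compact manifold, then almost every $t$ is a regular value of both $\psi$ and its restriction to the boundary. We call such $t$ \emph{regular}. The level set $\{\psi=t\}$ is then empty or a neat hypersurface.

\item[(F2)] \emph{Co-area formula} \cite{Cha}. For smooth $\psi$ and continuous $w\ge0$,
\[
 \int_M w\,|d\psi|_g\,d\vol_g=\int_\R\int_{\{\psi=t\}}w\,d\area_g\,dt .
\]

\item[(F3)] \emph{Tubular neighbourhoods} \cite[Section 4.6]{Hi}. A two-sided neat hypersurface $\Gamma$ has an open neighbourhood diffeomorphic to $\Gamma\times\R$, with $\Gamma$ corresponding to $\Gamma\times\{0\}$.

\item[(F4)] \emph{Compactness and regularity} \cite[Chapters 4 and 5]{Ta}. The inclusion $H^1(M)\subset L^2(M)$ is compact, and $\bigcap_kH^k(M)=C^\infty(M)$. Suppose that $u\in H^1(M)$, that $F\in H^k(M)$ with $k\ge0$, and that $\int g(\nabla_g u,\nabla_g v)\,d\vol_g=\int Fv\,d\vol_g$ for all $v\in H^1(M)$. Then $u\in H^{k+2}(M)$, $-\triangle_gu=F$, and the normal derivative of $u$ vanishes on $\partial M$.

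\item[(F5)] \emph{Normal coordinates} \cite{Gr}. If $\partial M=\emptyset$, then $\exp_x^*\vol_g=J_x(v)\,dv$ near $v=0$, where $J_x(v)=1-\frac16\mathrm{Ric}_x(v,v)+O(|v|^3)$ uniformly in $x$.
\end{itemize}

\section{The dynamic isoperimetric problem}\label{sec:iso}

A \emph{cut} is a compact, embedded, smooth hypersurface $\Gamma$ with $\partial\Gamma\subset\partial M$, together with a partition of $M\setminus\Gamma$ into nonempty open sets $M_1$ and $M_2$. None of these sets has to be connected, and $\Gamma$ may be tangent to $\partial M$. The proof of Theorem \ref{thm:ff} shows that allowing only neat cuts gives the same constant $\hD$.

\begin{definition}[\cite{FK}]
The \emph{dynamic Cheeger ratio} of a cut, and the \emph{dynamic Sobolev quotient} of a nonconstant function $f$, are
\begin{align*}
 \HD(\Gamma)&=\frac{\mu_{r-1}(\Gamma)+\nu_{r-1}(T\Gamma)}{2\min\{\mu(M_1),\mu(M_2)\}},\\
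 \SD(f)&=\frac{\int_M|\nabla_mf|_m\,d\mu+\int_N|\nabla_n(f\circ T^{-1})|_n\,d\nu}{2\inf_{\alpha\in\R}\int_M|f-\alpha|\,d\mu}
 =\frac{\int_M|df|_D\,d\mu}{\inf_{\alpha\in\R}\int_M|f-\alpha|\,d\mu}.
\end{align*}
The \emph{dynamic Cheeger constant} $\hD$ is the infimum of $\HD$ over all cuts. The \emph{dynamic Sobolev constant} $\sD$ is the infimum of $\SD$ over nonconstant $f\in C^\infty(M)$.
\end{definition}

\subsection{Level sets and monotone substitutions}

Let $\psi\in C^\infty(M)$ be nonconstant. Write $\Gamma_t=\{\psi=t\}$, $I=(\min\psi,\max\psi)$, and
\[
 A(t)=\frac12\sum_{j=0}^1\int_{\Gamma_t}h_j\,d\area_{g_j},\qquad
 V(t)=\min\{\mu(\psi<t),\,\mu(\psi>t)\}.
\]
By (F1), almost every $t\in I$ is regular. For such $t$, the level set $\Gamma_t$ is a neat cut with sides $\{\psi<t\}$ and $\{\psi>t\}$, and $\HD(\Gamma_t)=A(t)/V(t)$. Put
\[
 \hD(\psi)=\inf\{\HD(\Gamma_t):t\in I\text{ regular}\},
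\]
so that $\hD\le\hD(\psi)$. Let $\sigma$ be a median of $\psi$, meaning that $\mu(\psi<\sigma)\le\frac12$ and $\mu(\psi>\sigma)\le\frac12$.

\begin{lemma}\label{lem:key}
Let $\Phi\in C^1(\R)$ be nondecreasing, and let $f=\Phi\circ\psi$. Then
\begin{align}
 \int_M|df|_D\,d\mu&=\int_I\Phi'(t)A(t)\,dt,\label{eq:num}\\
 \inf_{\alpha\in\R}\int_M|f-\alpha|\,d\mu=\int_M|f-\Phi(\sigma)|\,d\mu&=\int_I\Phi'(t)V(t)\,dt.\label{eq:den}
\end{align}
In particular, if $f$ is nonconstant, then \eqref{eq:mean} holds and $\hD(\psi)\le\SD(f)$.
\end{lemma}

\begin{proof}
We have $|df|_j=\Phi'(\psi)|d\psi|_j$. Apply (F2) with $g=g_j$ and $w=\Phi'(\psi)h_j$, use \eqref{eq:mu}, and average over $j$. This gives \eqref{eq:num}.

In \eqref{eq:den} it suffices to consider $\alpha=\Phi(b)$ with $b\in\R$, since moving $\alpha$ to the nearest point of the interval $f(M)$ does not increase $|f-\alpha|$. The number $|f(x)-\Phi(b)|$ is the integral of $\Phi'$ over the interval between $\psi(x)$ and $b$. By Fubini's theorem,
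\[
 \int_M|f-\Phi(b)|\,d\mu=\int_{-\infty}^b\Phi'(t)\,\mu(\psi<t)\,dt+\int_b^\infty\Phi'(t)\,\mu(\psi>t)\,dt\ \ge\ \int_I\Phi'(t)V(t)\,dt .
\]
Equality holds at $b=\sigma$, because $V(t)=\mu(\psi<t)$ for $t<\sigma$, $V(t)=\mu(\psi>t)$ for $t>\sigma$, and $V$ vanishes outside $I$. Dividing \eqref{eq:num} by \eqref{eq:den} gives the last assertion.
\end{proof}

\subsection{The dynamic Federer--Fleming theorem}

\begin{theorem}\label{thm:ff}
In the setting of Section \ref{sec:geo}, $\sD=\hD$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:key} with $\Phi(t)=t$ gives $\hD\le\hD(\psi)\le\SD(\psi)$ for every nonconstant $\psi\in C^\infty(M)$. Hence $\hD\le\sD$. The reverse inequality is proved in Appendix \ref{app:ff}.
\end{proof}

\section{The dynamic Laplace operator}\label{sec:lap}

Let $\triangle_\mu f=h_\mu^{-1}\divg_m(h_\mu\nabla_mf)$, and define $\triangle_\nu$ on $N$ in the same way. With $\cL f=f\circ T^{-1}$ and $\cL^*u=u\circ T$, the \emph{dynamic Laplacian} is
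\[
 \triangle^D=\tfrac12\bigl(\triangle_\mu+\cL^*\triangle_\nu\cL\bigr).
\]
In coordinates in which $d\mu=\varrho\,dx$, the expression $h_j^{-1}\divg_{g_j}(h_jX)$ equals $\varrho^{-1}\sum_i\partial_i(\varrho X^i)$. It therefore depends only on $\mu$, and we denote it by $\divg_\mu X$. Since $\nabla_{\bar g}=\frac12(\nabla_{g_0}+\nabla_{g_1})$, we recover the observation of \cite{KK}:
\begin{equation}\label{eq:lap}
 \triangle^Df=\frac12\sum_{j=0}^1\divg_\mu\nabla_{g_j}f=\divg_\mu\nabla_{\bar g}f .
\end{equation}

\subsection{The spectrum and the dynamic Cheeger inequality}

Let $\mathbf n$ be the unit $m$-normal to $\partial M$. The eigenproblem of \cite{FK} is
\begin{equation}\label{eq:eig}
 \triangle^D\phi=\lambda\phi\ \text{ in }M,\qquad m\bigl([\nabla_m+\nabla_{T^*n}]\phi,\mathbf n\bigr)=0\ \text{ on }\partial M .
\end{equation}
The boundary condition says that $\nabla_{\bar g}\phi$ is tangent to $\partial M$, so it is the Neumann condition for $\bar g$. Put $E(f,v)=\int_M\bar g(\nabla_{\bar g}f,\nabla_{\bar g}v)\,d\mu$. Then
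\[
 E(f,f)=\frac12\int_M\bigl(|df|_0^2+|df|_1^2\bigr)\,d\mu
 =\frac12\int_M|\nabla_mf|_m^2\,d\mu+\frac12\int_N|\nabla_n\cL f|_n^2\,d\nu .
\]

\begin{theorem}\label{thm:spec}
The eigenvalues of \eqref{eq:eig}, repeated according to multiplicity, form a sequence $0=\lambda_1>\lambda_2\ge\lambda_3\ge\cdots\to-\infty$. There is an orthonormal basis of $L^2(\mu)$ consisting of corresponding eigenfunctions $\phi_k\in C^\infty(M)$, with $\phi_1=1$. Moreover,
\begin{equation}\label{eq:ray}
 -\lambda_k=\min\Bigl\{\frac{E(f,f)}{\|f\|^2}:\ 0\ne f\in H^1(M),\ \langle f,\phi_i\rangle=0\text{ for }i<k\Bigr\},
\end{equation}
and the minimum is attained at $\phi_k$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:spec}.
\end{proof}

The strictly decreasing list in \cite{FK} is the list of distinct eigenvalues. Formula \eqref{eq:ray} requires multiplicities to be counted.

\begin{theorem}\label{thm:ch}
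If $\phi_2$ is any eigenfunction for $\lambda_2$, then
\[
 \hD\le\inf_t\HD(\{\phi_2=t\})\le2\sqrt{-\lambda_2}.
\]
The infimum is over those $t$ for which the level set is a cut, so that $\HD$ is defined. The inequalities also hold if only regular values $t$ are allowed.
\end{theorem}

\begin{proof}
See Appendix \ref{app:ch}.
\end{proof}

\subsection{Several time steps and continuous time}

Suppose that diffeomorphisms $T^{(j)}$ carry $(M,\mu)$ to weighted manifolds with metrics $m^j$. Here $j$ ranges over a finite set or over $[0,\tau]$, and in the second case the data are smooth in $j$. Put $g_j=(T^{(j)})^*m^j$, and replace each average $\frac12\sum_{j=0}^1$ by the average over $j$. The identities \eqref{eq:mu} and \eqref{eq:lap} and the inequality $|\xi|_D\le|\xi|_{\bar g}$ still hold. The proofs of Lemma \ref{lem:key} and of Theorems \ref{thm:ff}, \ref{thm:spec} and \ref{thm:ch} then apply unchanged, with the Neumann condition for $\bar g$. This gives the multi-step and continuous-time versions in \cite{FK}.

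\section{Geometry and probability: the zero-diffusion limit}\label{sec:prob}

Let $Q\ge0$ vanish outside $(0,1)$ and satisfy
\[
 \int_{\R^r}Q(|v|)\,dv=1,\qquad\int_{\R^r}v_iv_kQ(|v|)\,dv=c\,\delta_{ik}.
\]
For a metric $g$, define the diffusion operator
\[
 \cD_gu(x)=\frac1{q(x)}\int\epsilon^{-r}Q\Bigl(\frac{\mathrm{dist}_g(x,y)}\epsilon\Bigr)u(y)\,d\vol_g(y),
\]
where $q$ is chosen so that $\cD_g1=1$. Let $\cD_g^*$ be its adjoint in $L^2(\vol_g)$. Let $\cP$ be the Perron--Frobenius operator of $T$, which sends $\vol_m$-densities to $\vol_n$-densities. Following \cite{F13,FK}, put
\[
 \cP_\epsilon=\cD_n\cP\cD_m,\qquad
 \cL_\epsilon f=\frac{\cP_\epsilon(fh_\mu)}{\cP_\epsilon h_\mu},\qquad
 \cL_\epsilon^*=\cD_m^*\cL^*\cD_n^* .
\]
The last operator is the adjoint of $\cL_\epsilon:L^2(\mu)\to L^2((\cP_\epsilon h_\mu)\vol_n)$. In \cite{FK} the kernels may also be restricted to an open set $X\subset M$. For small $\epsilon$, this does not affect values on a compact subset of $X$.

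\begin{theorem}\label{thm:lim}
Assume only that $h_\mu$ is positive and $C^3$. Let $K$ be a compact subset of $M\setminus\partial M$; thus $K=M$ is allowed if $\partial M=\emptyset$. There is a constant $C$ such that, for all small $\epsilon$ and all $f\in C^3(M)$,
\[
 \sup_K\Bigl|\frac{\cL_\epsilon^*\cL_\epsilon f-f}{\epsilon^2}-2c\,\triangle^Df\Bigr|\le C\epsilon\,\|f\|_{C^3(M)} .
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:lim}.
\end{proof}

\begin{remark}
Theorem 5.1 of \cite{FK} has $c$ in place of $2c$, and takes the supremum over all of $M$ even when $\partial M\neq\emptyset$. Both changes are necessary, as the case of $T=\mathrm{id}$ and uniform $\mu$ shows.

On the circle, $\cL_\epsilon^*\cL_\epsilon=\cD_m^4$. This operator multiplies $\cos x$ by $(1-\frac c2\epsilon^2+O(\epsilon^4))^4=1-2c\epsilon^2+O(\epsilon^4)$, so the constant is $2c$.

On $[0,1]$, take $f(x)=x$. Scaling and positivity give $\cL_\epsilon^*\cL_\epsilon f(0)=b\epsilon$ for small $\epsilon$, with a constant $b>0$. The difference quotient therefore diverges at the boundary.

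The corrected statement has the same form as the pointwise result for flat manifolds in \cite{F15}.
\end{remark}

\section{Conclusions}

After pulling back to the initial manifold, the dynamics enters only through a family of metrics that share one measure. The co-area formula can be averaged over this family, and the median identity does not involve the metrics at all. Together they give Lemma \ref{lem:key}, from which the dynamic Federer--Fleming theorem and the dynamic Cheeger inequality follow by choosing a function of one variable. The shared measure also explains the zero-diffusion limit, where the weight in $\triangle^D$ comes from conjugating each diffusion by a density of $\mu$.

\appendix
\section*{Appendix}

\section{The proof of Theorem \ref{thm:ff}}\label{app:ff}

It remains to show that $\sD\le\HD(\Gamma)$ for every cut $\Gamma$.

Suppose first that $\Gamma$ is neat. If a component of $\Gamma$ has the same set $M_i$ on both local sides, absorb it into that $M_i$; this does not increase $\HD$. The remaining hypersurface is two-sided. By (F3) it has a neighbourhood $U\cong\Gamma\times\R$, whose second coordinate $s$ we may take to be negative in $M_1$ and positive in $M_2$.

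Fix a smooth nondecreasing function $\chi$ with $\chi(s)=s$ for $|s|\le1$ and $\chi(s)=\pm2$ for $\pm s\ge3$. Define $\psi\in C^\infty(M)$ to be $\chi(s)$ on $U$, $-2$ on $M_1\setminus U$, and $2$ on $M_2\setminus U$. For $|t|<1$ we have $\Gamma_t=\Gamma\times\{t\}$. Hence $A(t)$ and $V(t)$ are continuous there, and $A(0)/V(0)=\HD(\Gamma)$.

Let $\Phi'\ge0$ be a nonzero smooth function supported in $(-\epsilon,\epsilon)$. Then $\Phi\circ\psi$ is smooth and nonconstant, and Lemma \ref{lem:key} gives
\[
 \sD\le\SD(\Phi\circ\psi)\le\sup_{|t|<\epsilon}\frac{A(t)}{V(t)}\longrightarrow\HD(\Gamma)\qquad\text{as }\epsilon\to0 .
\]

Now let $\Gamma$ be a cut that is not neat. Let $\rho\ge0$ be a collar coordinate for $\partial M$, and let $F_\delta$ be the time-$\delta$ flow of a smooth vector field equal to $\partial_\rho$ near $\partial M$. For small $\delta>0$, the map $F_\delta$ is a diffeomorphism from $M$ onto $M\setminus\{\rho<\delta\}$. By Sard's theorem for $\rho|_\Gamma$, the set $F_\delta^{-1}\Gamma$ is a neat cut, with sides $F_\delta^{-1}M_i$, for almost every small $\delta$. The map $F_\delta$ changes weighted areas and volumes by factors $1+O(\delta)$, and the omitted collar has mass $O(\delta)$. Therefore
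\[
 \sD\le\HD(F_\delta^{-1}\Gamma)\le\HD(\Gamma)+O(\delta),
\]
and we let $\delta\to0$. \qed

\section{The proof of Theorem \ref{thm:spec}}\label{app:spec}

By \eqref{eq:lap}, the usual argument for a Neumann problem applies. Write $\mu=e^a\vol_{\bar g}$. The function $a$ is smooth and $M$ is compact, so $E+\langle\cdot,\cdot\rangle$ is an inner product giving the ordinary topology of $H^1(M)$.

For $u\in L^2(\mu)$, the Riesz theorem provides $Ru\in H^1(M)$ with
\[
 E(Ru,v)+\langle Ru,v\rangle=\langle u,v\rangle\qquad\text{for all }v\in H^1(M).
\]
On $L^2(\mu)$ the operator $R$ is self-adjoint, positive and injective, has norm at most $1$, and is compact by (F4). It therefore has an orthonormal basis of eigenfunctions $\phi_k$, with eigenvalues $(1-\lambda_k)^{-1}$, where $0\ge\lambda_1\ge\lambda_2\ge\cdots\to-\infty$. Equivalently,
\begin{equation}\label{eq:weak}
 E(\phi_k,v)=-\lambda_k\langle\phi_k,v\rangle\qquad\text{for all }v\in H^1(M).
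\end{equation}
By \eqref{eq:weak}, the $\phi_k$ are also a complete orthogonal system for $E+\langle\cdot,\cdot\rangle$. Thus $E(f,f)=-\sum_k\lambda_k\langle f,\phi_k\rangle^2$ for $f\in H^1(M)$, which gives \eqref{eq:ray}. Since $M$ is connected, $E(f,f)=0$ exactly when $f$ is constant. Hence $\lambda_1=0>\lambda_2$, and we may take $\phi_1=1$.

Replacing $v$ by $e^{-a}v$ in \eqref{eq:weak} gives the weak equation in (F4), with
\[
 g=\bar g,\qquad u=\phi_k,\qquad F=\bar g(\nabla_{\bar g}a,\nabla_{\bar g}\phi_k)-\lambda_k\phi_k .
\]
If $\phi_k\in H^l$, then $F\in H^{l-1}$, and so $\phi_k\in H^{l+1}$. Hence $\phi_k$ is smooth, and by (F4) and \eqref{eq:lap} it solves \eqref{eq:eig}. Conversely, Green's formula shows that every solution of \eqref{eq:eig} is an eigenfunction of $R$, so there are no other eigenvalues. \qed

\section{The proof of Theorem \ref{thm:ch}}\label{app:ch}

The first inequality follows from the definition of $\hD$. For the second, write $\phi=\phi_2$ and let $\sigma$ be a median of $\phi$. Since $\langle\phi,1\rangle=0$, we have $\|\phi\|\le\|\phi-\sigma\|$. Apply Lemma \ref{lem:key} with $\psi=\phi$ and $\Phi(t)=(t-\sigma)|t-\sigma|$. Using $|d\phi|_D\le|d\phi|_{\bar g}$, the Cauchy--Schwarz inequality and \eqref{eq:weak}, we obtain
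\[
 \hD(\phi)\le\frac{2\int_M|\phi-\sigma|\,|d\phi|_D\,d\mu}{\|\phi-\sigma\|^2}
 \le\frac{2\sqrt{E(\phi,\phi)}}{\|\phi-\sigma\|}
 =\frac{2\sqrt{-\lambda_2}\,\|\phi\|}{\|\phi-\sigma\|}\le2\sqrt{-\lambda_2}.
\]
Since $\hD(\phi)$ is the infimum over regular values, the theorem follows. \qed

\section{The proof of Theorem \ref{thm:lim}}\label{app:lim}

Write $\cD_j=\cD_{g_j}$ and $\cC_ju=h_j^{-1}\cD_j(h_ju)$. By \eqref{eq:mu}, $(\cP u)\circ T=(h_1/h_0)u$. Hence $\cP_\epsilon(fh_\mu)\circ T=h_1\,\cC_1\cC_0f$, and
\begin{equation}\label{eq:five}
 \cL_\epsilon^*\cL_\epsilon=\cD_0^*\,\cD_1^*\,W\,\cC_1\,\cC_0,
\end{equation}
where $W$ is multiplication by $1/(\cC_1\cC_01)$.

The value of \eqref{eq:five} at $x$ depends only on the data within distance $O(\epsilon)$ of $x$. If $\partial M\ne\emptyset$, we may therefore multiply $f$ by a fixed interior cutoff equal to $1$ near $K$, and extend $g_0$, $g_1$ and $\mu$ from a neighbourhood of $K$ to the double of $M$. So we assume that $\partial M=\emptyset$.

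Let $\|\cdot\|_k$ denote the $C^k$ norm, and let $B$ be a differential operator of order at most two with $C^1$ coefficients. We say that a family of linear operators $B_\epsilon$ on bounded measurable functions has \emph{generator} $B$ if, for small $\epsilon$,
\[
 \|B_\epsilon u\|_0\le C\|u\|_0,\qquad
 \|B_\epsilon u-u\|_0\le C\epsilon\|u\|_1,\qquad
 \|B_\epsilon u-u-\epsilon^2Bu\|_0\le C\epsilon^3\|u\|_3 .
\]
The next lemma is the familiar calculation behind product formulas of Lie--Trotter type.

\begin{lemma}\label{lem:add}
If $B_\epsilon$ and $G_\epsilon$ have generators $B$ and $G$, then $B_\epsilon G_\epsilon$ has generator $B+G$.
\end{lemma}

\begin{proof}
The first bound is clear, and the second follows from $B_\epsilon G_\epsilon u-u=B_\epsilon(G_\epsilon u-u)+(B_\epsilon u-u)$. For the third, write $B_\epsilon G_\epsilon u-u-\epsilon^2(B+G)u$ as
\[
 B_\epsilon(G_\epsilon u-u-\epsilon^2Gu)+(B_\epsilon u-u-\epsilon^2Bu)+\epsilon^2(B_\epsilon Gu-Gu).
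\]
Each term is $O(\epsilon^3\|u\|_3)$, the last because $\|Gu\|_1\le C\|u\|_3$.
\end{proof}

Expansions of the following kind are standard; compare \cite{CL,FK}.

\begin{lemma}\label{lem:one}
Both $\cD_g$ and $\cD_g^*$ have generator $\frac c2\triangle_g$.
\end{lemma}

\begin{proof}
The first two bounds hold for $\cD_g$ because it averages over balls of radius $\epsilon$. By (F5),
\begin{equation}\label{eq:q}
 q(x)=\int Q(|v|)J_x(\epsilon v)\,dv=1-\tfrac c6\epsilon^2\,\mathrm{Scal}(x)+O(\epsilon^3).
\end{equation}
Hence $J_x(\epsilon v)/q(x)=1+O(\epsilon^2)$ for $|v|\le1$. Taylor's formula along geodesics gives
\[
 \cD_gu(x)-u(x)=\int Q(|v|)\Bigl(\epsilon\,du_x(v)+\tfrac{\epsilon^2}2\nabla^2u_x(v,v)\Bigr)dv+O(\epsilon^3\|u\|_3).
\]
The linear term integrates to zero, and the quadratic term to $\frac c2\epsilon^2\triangle_gu(x)$.

The kernel of $\cD_g^*$ is that of $\cD_g$ multiplied by $q(x)/q(y)$. By \eqref{eq:q}, this factor is $1+O(\epsilon^3)$ when $\mathrm{dist}_g(x,y)\le\epsilon$. Thus $\|\cD_g^*u-\cD_gu\|_0\le C\epsilon^3\|u\|_0$, and all three bounds pass to $\cD_g^*$.
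\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
Write $\triangle_j=\triangle_{g_j}$. Since $h_j$ is positive and $C^3$, Lemma \ref{lem:one} shows that $\cC_j$ has generator $u\mapsto\frac c2h_j^{-1}\triangle_j(h_ju)$. By Lemma \ref{lem:add},
\[
 \cC_1\cC_01=1+\epsilon^2w+O(\epsilon^3),\qquad w=\frac c2\sum_{j=0}^1\frac{\triangle_jh_j}{h_j}\in C^1(M).
\]
So $W$ has generator $u\mapsto-wu$. Adding the generators of the five factors in \eqref{eq:five}, we find that the generator of $\cL_\epsilon^*\cL_\epsilon$ sends $f$ to
\[
 \frac c2\sum_{j=0}^1\Bigl(\triangle_jf+\frac{\triangle_j(h_jf)-f\triangle_jh_j}{h_j}\Bigr)
 =c\sum_{j=0}^1\Bigl(\triangle_jf+\frac{g_j(\nabla_{g_j}h_j,\nabla_{g_j}f)}{h_j}\Bigr)=2c\,\triangle^Df .
\]
The third bound in the definition of a generator is the required estimate.
\end{proof}

\end{document}
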